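\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{A short proof of the optimal bound for dissatisfaction\\ in perpetual voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perpetual voting, $N$ agents choose one of $k$ options in each of $T$ rounds. Suppose that every group of at most $k$ agents has a commonly approved option in all but at most $C$ rounds. Kozachinskiy, Shen and Steifer proved that the choices can then be made online so that nobody is dissatisfied more than $T^{1-1/k}C^{1/k}$ times, up to a factor polynomial in $\ln N$ and $\ln C$. Their proof relies on Kolmogorov complexity and gives no efficient voting rule. We prove this theorem in half a page, with the explicit factor $2\log_2(2N)$, using nothing beyond the inequality between power means. The strategy is the Exponential Weights Algorithm, which settles their question of whether an efficient rule attains the bound. Applied to blocks of rounds, the same argument reduces the factor to $O((\log N)^{1/k})$, which is best possible in general.
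\end{abstract}

\section{Introduction}

Picture an office where the radio is tuned each morning to one of a few stations. Everybody says which of the day's programs they can put up with, one station is picked, and those who did not name it are \emph{dissatisfied} for the day. Nobody knows what tomorrow's answers will be. Some bad days cannot be avoided, but we would not like too many of them to fall on one person.

Repeated decisions of this kind form the model of \emph{perpetual voting}, due to \citet{lackner2020}. Much of the work on this model concerns proportionality \citep{bulteau2021,lackner2023,chandak2024}. \citet{elkind2024} considered the welfare of the worst-off voter when all preferences are given in advance, and showed that optimizing it is NP-hard.

\citet{kss2025} studied the online version of this problem. If two colleagues disagree every morning, one of them must suffer at least half of the time, so some restriction is needed. They assumed that any group of at most $k$ voters, where $k$ is the number of options, lacks a commonly approved option in at most $C$ of the $T$ rounds. Their main theorem says that the dissatisfaction of every voter can then be kept within $T^{1-1/k}C^{1/k}$, up to logarithmic factors. They also showed that the exponent of $T$ is optimal.

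Their proof has two parts. The first extends an inequality of \citet{rz2019} for Kolmogorov complexity by means of a typization argument. The second applies this inequality to a simulated play against an optimal adversary. The resulting strategy can be found by exhaustive search. For an explicit rule, based on the Exponential Weights Algorithm \citep{vovk1990,lw1994}, they obtained only the larger exponent $1-1/(k+1)$, and they left open whether this or any other efficient rule reaches $1-1/k$. The case of two options also appears in a note of \citet{shen2024}, as an example of a combinatorial statement with no known direct proof. We are not aware of any later proof.

\subsection*{Our contribution.}
We address the following question.

\smallskip\noindent
\textbf{Question:} \textit{Does the optimal bound on dissatisfaction have a direct and elementary proof?}
\smallskip

It does, and the Exponential Weights Algorithm is all that is needed. The complete proof is Section~\ref{sec_main}, which uses only the definitions.

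The ingredients have earlier sources. The voting rule is that of \citet[Theorem~2]{kss2025}, with a different learning rate. Their analysis also supplies two of our steps: bounding the $k$-th power of a minimum by a sum over $k$-tuples of voters, and applying the power mean inequality. However, they normalize the weights to a probability distribution. Probabilities move both up and down, so they can use the restriction on conflicts only within short intervals of time, and this is where the exponent is lost.

We do not normalize. The weights then never decrease, so every round can be measured against the \emph{final} weights, and the restriction on conflicts is used once for the whole play. This bounds the final total weight by the initial one plus half of itself. The device of passing to final weights and absorbing the resulting term comes from the analysis of online load balancing by \citet{aspnes1997}. Our contribution is the observation that it applies here and makes Kolmogorov complexity unnecessary.

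As a supplement, we improve the dependence on the number of voters and give a matching lower bound.

\section{Formal setting and contributions}

We use the model of \citet{kss2025}. Throughout, $k,N,T,C$ are positive integers. Perpetual voting with $k$ options, $N$ agents and $T$ rounds is a game in which, for $r=1,\ldots,T$:
\begin{itemize}
\item the Adversary announces, for each agent $i\in\{1,\ldots,N\}$, the set $S_i^{(r)}\subseteq\{1,\ldots,k\}$ of options that this agent approves;
\item the Decision Maker answers with an option $\theta^{(r)}\in\{1,\ldots,k\}$.
\end{itemize}
Agent $i$ is dissatisfied in round $r$ if $\theta^{(r)}\notin S_i^{(r)}$. The number $D_i$ of such rounds is the \emph{dissatisfaction} of this agent. A strategy \emph{guarantees dissatisfaction at most $D$} if $\max_i D_i\le D$ in every play that follows it.

A set of agents is \emph{in a conflict} in round $r$ if no option is approved by all its members in this round. In the \emph{$C$-conflict} perpetual voting, the Adversary must ensure that each set of at most $k$ agents is in a conflict in at most $C$ rounds.

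\begin{theorem}\label{thm_main}
In the $C$-conflict perpetual voting with $k$ options, $N$ agents and $T$ rounds, the Decision Maker has a strategy that guarantees dissatisfaction at most
\[
2\cdot T^{1-1/k}\cdot C^{1/k}\cdot\log_2(2N).
\]
\end{theorem}

The main theorem of \citet[Theorem~1]{kss2025} states the bound $T^{1-1/k}C^{1/k}(\ln N\cdot\ln C)^W$, with $W>0$ depending on $k$. That formula tacitly assumes $\ln N\cdot\ln C\ge1$. Otherwise it fails for a trivial reason: if $T=C$ and nobody ever approves anything, then every $D_i$ equals $T=T^{1-1/k}C^{1/k}$. Theorem~\ref{thm_main} holds for all values of the parameters, including $C=1$, and it gives the original formula in all non-degenerate cases, with $W$ independent of $k$.

\begin{corollary}
If $\ln N\cdot\ln C\ge1$, then the strategy of Theorem~\ref{thm_main} guarantees dissatisfaction at most $T^{1-1/k}\cdot C^{1/k}\cdot(\ln N\cdot\ln C)^{25}$.
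\end{corollary}
\begin{proof}
Put $x=\ln N\cdot\ln C$. Since $N,C$ are integers and $x\ge1$, we have $N,C\ge2$ and $x\ge\ln2\cdot\ln5>1.1$. Hence $2\log_2(2N)\le4\log_2N\le4x/(\ln2)^2<9x<x^{25}$.
\end{proof}

\begin{remark}
The strategy takes $O(kN)$ arithmetic operations per round. To keep all numbers rational, one can round the quantity $1/\varepsilon$ in Section~\ref{sec_main} up to an integer. The same proof then gives the bound $\lceil 2T^{1-1/k}C^{1/k}\rceil\log_2(2N)$, and the strategy runs in polynomial time.
\end{remark}

The remaining two statements are not needed for Theorem~\ref{thm_main}. The first says that a larger learning rate improves the dependence on $N$.

\begin{theorem}\label{thm_sharp}
For $N\ge2$, in the same game, the Decision Maker has a strategy that guarantees dissatisfaction at most
\[
8\cdot T^{1-1/k}\cdot\bigl(C\cdot\lceil\log_2N\rceil\bigr)^{1/k}.
\]
\end{theorem}

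The second shows that this dependence is optimal. We iterate the example of \citet[Proposition~1]{kss2025} on a shrinking set of agents, as is done in the lower bound of \citet{azar1995} for online assignment.

\begin{prop}\label{prop_lower}
Let $k\ge2$ and $M,L,C\ge1$ be integers. In the $C$-conflict perpetual voting with $k$ options, $N=kM(2k^2)^L$ agents and $T=LCM^k$ rounds, the Adversary can force some agent to have dissatisfaction at least
\[
\frac{LCM^{k-1}}{2k}=\frac{T^{1-1/k}(CL)^{1/k}}{2k}.
\]
\end{prop}
\begin{proof}
The play consists of $L$ stages. Initially all agents are \emph{active}. At the start of a stage, the Adversary splits the active agents into $k$ equal teams, and each team into $M$ equal groups. For each of the $M^k$ ways to select one group from every team, it plays $C$ rounds. In these rounds the selected group of team $\theta$ disapproves only option $\theta$, for $\theta=1,\ldots,k$, and all other agents approve everything.

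Some option $\theta$ is chosen at least $CM^k/k$ times during the stage, and each time one group of team $\theta$ is dissatisfied. The groups of this team that are dissatisfied fewer than $CM^{k-1}/(2k)$ times account for at most half of these rounds. Each other group accounts for at most $CM^{k-1}$ rounds, so there are at least $M/(2k)$ other groups. Together they contain at least a $1/(2k^2)$-fraction of the active agents. The Adversary keeps exactly this fraction active, choosing it from these groups. After $L$ stages, $kM$ agents are still active, and each was dissatisfied at least $CM^{k-1}/(2k)$ times in every stage.

It remains to check the $C$-conflict condition. A set of at most $k$ agents can be in a conflict during a stage only if it consists of one agent from each team, and then it is in a conflict in exactly $C$ rounds of this stage. Since $k\ge2$ and only members of one team stay active, the set contains an inactive agent in all later stages, so it is never in a conflict again.
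\end{proof}

For fixed $k$ and $M\le2^L$ we have $\log_2N=O(L)$. For these parameters, Theorem~\ref{thm_sharp} is therefore tight up to a factor depending only on $k$.

We prove Theorem~\ref{thm_main} in Section~\ref{sec_main} and Theorem~\ref{thm_sharp} in Section~\ref{sec_sharp}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Put
\[
\varepsilon=\frac{1}{2\,T^{1-1/k}\,C^{1/k}}\le\frac12 .
\]
Every agent starts with weight $1$, and this weight is multiplied by $1+\varepsilon$ whenever the agent is dissatisfied. Let $A_{r,\theta}$ be the set of agents who disapprove option $\theta$ in round $r$. The Decision Maker picks an option $\theta$ for which the current total weight of $A_{r,\theta}$ is smallest. Call this smallest weight $m_r$.

Fix a play. Let $w_i=(1+\varepsilon)^{D_i}$ be the \emph{final} weight of agent $i$, and let $Z=w_1+\ldots+w_N$. Round $r$ adds $\varepsilon m_r$ to the total weight, so
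\begin{equation}\label{eq_total}
Z=N+\varepsilon\sum_{r=1}^T m_r .
\end{equation}
Weights never decrease, so $m_r\le\sum_{i\in A_{r,\theta}}w_i$ for every option $\theta$. Multiplying these $k$ inequalities gives
\[
m_r^k\le\sum_{(i_1,\ldots,i_k)\in A_{r,1}\times\ldots\times A_{r,k}}w_{i_1}\cdots w_{i_k}.
\]
If a tuple $(i_1,\ldots,i_k)$ occurs in this sum, then each option $\theta$ is disapproved by the agent $i_\theta$, so the set $\{i_1,\ldots,i_k\}$ is in a conflict in round $r$. Each tuple thus occurs for at most $C$ values of $r$, and summing over $r$ we obtain
\begin{equation}\label{eq_key}
\sum_{r=1}^T m_r^k\le C\sum_{i_1,\ldots,i_k=1}^{N}w_{i_1}\cdots w_{i_k}=CZ^k .
\end{equation}
By \eqref{eq_total}, the power mean inequality and \eqref{eq_key},
\begin{equation}\label{eq_half}
Z-N\le\varepsilon\,T^{1-1/k}\Bigl(\sum_{r=1}^T m_r^k\Bigr)^{1/k}\le\varepsilon\,T^{1-1/k}C^{1/k}Z=\frac Z2 .
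\end{equation}
Hence $Z\le2N$. Since $2^\varepsilon\le1+\varepsilon$ for $0\le\varepsilon\le1$, every agent $i$ satisfies $2^{\varepsilon D_i}\le w_i\le2N$, that is,
\[
D_i\le\frac{\log_2(2N)}{\varepsilon}=2\,T^{1-1/k}\,C^{1/k}\log_2(2N).
\tag*{\qedsymbol}
\]

\section{Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

Let $L=\lceil\log_2N\rceil$. If $T\le L$, the claimed bound exceeds $T$ and there is nothing to prove. Otherwise, put $\ell=\lceil T/L\rceil\le2T/L$ and use the same rule with
\[
\varepsilon=\frac{1}{2\,\ell^{1-1/k}\,C^{1/k}} .
\]
Cut the play into at most $L$ blocks, each of at most $\ell$ consecutive rounds. The derivation of \eqref{eq_total}--\eqref{eq_half} applies to any one block. Here $T$ is replaced by $\ell$, the numbers $w_i$ are the weights at the end of the block, and the term $N$ in \eqref{eq_total} and \eqref{eq_half} is replaced by the total weight at its start. It shows that the total weight at most doubles during the block.

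At the end of the play, the total weight is therefore at most $2^LN\le2^{2L}$. As before, $2^{\varepsilon D_i}\le2^{2L}$ for every agent $i$, and so
\[
D_i\le\frac{2L}{\varepsilon}=4L\,\ell^{1-1/k}\,C^{1/k}\le8\,T^{1-1/k}(CL)^{1/k}.
\tag*{\qedsymbol}
\]

\end{document}
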